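# Is a variety with a degenerate dual a Grassmannian? On what the singularities of the dual can tell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n\subset\mathbb P^{n+a}$ be a smooth complex variety of Picard number one whose dual variety $X^*$ has codimension $k+1\ge 2$. We show that the normalization of the cone over $X^*$ is factorial and Gorenstein. If $k=2$, then either $X$ is a Grassmannian of lines $G(2,2s+1)$, or $X^*$ fails to be normal along a locus whose preimage in the conormal variety has codimension at most three. In particular, in every dimension, these Grassmannians are the only such varieties with a Cohen–Macaulay dual of codimension three. If $k=1$, then $X^*$ is never Cohen–Macaulay, and if one extra function suffices to normalize the cone over $X^*$, then $X$ is a hyperplane section of $G(2,2s+1)$.

Which smooth varieties have a dual that is not a hypersurface? Such a variety and its dual are both swept out by linear spaces. Understanding how these linear spaces fit together was one motivation for Landsberg's study of osculating linear spaces [L], and for his work with Ilic [IL].

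Beltrametti, Fania and Sommese [BFS] showed that such a variety is fibered, with general fiber a variety of the same kind of Picard number one. Apart from linear spaces, the known examples of Picard number one are the Grassmannians $G(2,2s+1)$, of defect two, the spinor tenfold, of defect four, and their linear sections of codimension less than the defect. No others are expected (see [IR]), and there are no other homogeneous ones [S]. Fedorov [F] recently proved that a variety of defect at least five is a scroll. He also completed Ein's classification [E] of smooth varieties with smooth dual.

The only infinite families in the list have defect one or two. Their duals are singular as soon as $s\ge3$, so the classification of smooth duals does not reach them. Theorems 2 and 3 below recognize these families in every dimension, without assuming a group action or prescribing the lines through a point. The idea is that the linear spaces on $X^*$ leave its normal sheaf with no sections of degree below $-1$. In codimension three, this forces the equations of $X^*$ to be the Pfaffians of a matrix of linear forms.

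We fall short of the full classification in defects one and two. The linear sections of the spinor tenfold show that some hypothesis on the dual is needed, and we do not prove that they are the only exceptions.

## §1. *Statements of results.*

We work over $\mathbb C$. Let $X^n\subsetneq\mathbb PV=\mathbb P^N$ be smooth, irreducible, nondegenerate and of Picard number one, and put $a=N-n$. Let
$$Z=\{(x,H)\in X\times\mathbb PV^*:\ H\text{ is tangent to }X\text{ at }x\}$$
be the conormal variety, and let $\rho:Z\to\mathbb PV^*$ be the projection. Its image is $X^*$, and its fiber over $H$ is the singular scheme of $X\cap H$. We always assume that the *defect* $k=N-1-\dim X^*$ is positive.

By biduality, a general fiber of $\rho$ is a linear space $\mathbb P^k$. By Ein [E, Theorem 2.4], a line in it has anticanonical degree
$$r=\tfrac12(n+k+2).$$
By Zak's theorem on tangencies [Z], $a\ge k+1$.

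Let $\nu:Y\to X^*$ be the normalization. Let $S=\operatorname{Sym}V$ be the coordinate ring of $\mathbb PV^*$, and put
$$R=\bigoplus_{j\ge0}H^0(Y,\mathcal O_Y(j)).$$
Thus $R$ is the normalization of the homogeneous coordinate ring of $X^*$.

**Theorem 1.** *The ring $R$ is a Gorenstein unique factorization domain with canonical module $R(r-N-1)$, and $X^*$ is nonsingular in codimension one. Consequently, at any point of $X^*$, being normal, satisfying Serre's condition $S_2$, being Cohen–Macaulay and being Gorenstein are equivalent. Moreover, $X^*$ is normal if and only if $\nu$ is unramified.*

Our main result is the following dichotomy.

**Theorem 2.** *Let $k=2$. Then one of the following holds:*

1. *$X\cong G(2,2s+1)$, where $n=4s-2$, and $\mathcal O_X(1)$ is the Plücker line bundle;*
2. *$X^*$ is not normal, and for each irreducible component $B$ of its non-normal locus, $\rho^{-1}(B)$ has codimension at most three in $Z$.*

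*In particular, if $X^*$ satisfies $S_2$, then $X$ is a Grassmannian of lines.*

The dual of $G(2,2s+1)$ in its Plücker embedding is the variety of skew forms of corank at least three, which is normal. The second case occurs for a general codimension two linear section of the spinor tenfold. Its dual is the projection of a spinor tenfold from a line, and has a double locus of codimension three.

In defect one the dual is always singular, and the known infinite family has the simplest possible normalization.

**Theorem 3.** *Let $k=1$. Then $X^*$ is not normal, and each component of its non-normal locus has codimension at most three in $X^*$. If $R$ is generated as an $S$-algebra by one homogeneous element, then $X$ is isomorphic to a hyperplane section of $G(2,2s+1)$, where $n=4s-3$, and $\mathcal O_X(1)$ is the Plücker line bundle.*

The dual of a smooth hyperplane section of $G(2,2s+1)$ is the projection of the Pfaffian variety from a point, so it satisfies the last hypothesis.

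Grassmannians also appear locally, with no global hypothesis on $X^*$.

**Theorem 4.** *Let $H$ be a normal point of $X^*$. If $k=1$, then $H$ is a smooth point. If $k=2$, then the singular scheme of $X\cap H$ is isomorphic to $G(2,q)$, where $q$ is the minimal number of local equations of $X^*$ at $H$. The number $q$ is odd.*

To pass from local to global information we use a purity theorem.

**Theorem 5.** *Let $k\le2$.*

(a) *If $X^*$ is normal, then $S\to R$ is surjective.*

(b) *Let $B$ be a component of the non-normal locus of $X^*$. If $k=1$, then $B$ has codimension at most three in $X^*$. If $k=2$, then $\rho^{-1}(B)$ has codimension at most three in $Z$.*

## §2. *Proofs.*

Since $X$ has Picard number one and contains a line of anticanonical degree $r$, it is Fano, $\operatorname{Pic}X=\mathbb Z\,\mathcal O_X(1)$, and $K_X=\mathcal O_X(-r)$. Put
$$\mathcal N=N_{X/\mathbb PV}(-1),\qquad m=n+1-r=\tfrac12(n-k).$$
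Then $\mathcal N$ is globally generated and $\det\mathcal N=\mathcal O_X(m)$. We have $m\ge2$, since otherwise the Kobayashi–Ochiai theorem makes $X$ a linear space or a quadric. Hence $N\ge2k+5$. Also $X^*$ is nondegenerate, because $X$ is not a cone.

The variety $Z$ is the bundle of lines in $\mathcal N^*$, so it is smooth of dimension $N-1$. Let $h,h'$ be the hyperplane classes pulled back from $\mathbb PV$ and $\mathbb PV^*$. Then
$$\operatorname{Pic}Z=\mathbb Zh\oplus\mathbb Zh',\qquad K_Z=-(k+1)h-ah',\tag1$$
and $ih+jh'$ is ample for $i,j>0$.

The Stein factorization of $\rho$ is $\nu\circ\pi$, where $\pi:Z\to Y$, and $R_j=H^0(Z,jh')$. Put $F=\pi_*\mathcal O_Z(h)$. By relative Kodaira vanishing and (1),
$$R^i\pi_*\mathcal O_Z=R^i\pi_*\mathcal O_Z(h)=0\qquad(i>0).\tag2$$

**Lemma 1.** *Every prime divisor of $Y$ is the divisor of an element of $R$. Every prime divisor of $Z$ that does not dominate $Y$ is the pullback of a prime divisor of $Y$.*

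*Proof.* A prime divisor $E\subset Z$ that does not dominate $Y$ misses a general fiber. By (1) its class is $jh'$, so it is the divisor of some $u\in R_j$. Thus $E=\pi^*\operatorname{div}_Y(u)$, and $\operatorname{div}_Y(u)$ is prime because $E$ is.

Conversely, a prime divisor $D\subset Y$ is Cartier at its generic point, so some prime divisor $E\subset Z$ maps onto it. For this $E$ we get $D=\operatorname{div}_Y(u)$. ∎

**Lemma 2.** *There is a smooth open set $Y^\circ\subset Y$, with complement of codimension at least two, over which the fibers of $\pi$ are linear spaces $\mathbb P^k$ and $\nu$ is unramified. Let $N_\nu$ be the normal bundle of $Y^\circ\to\mathbb PV^*$. Then $F|_{Y^\circ}=N_\nu(-1)$, the sheaf $F$ is reflexive, and*
$$H^0(Y^\circ,N_\nu(j))=0\quad(j\le-2),\qquad H^0(Y^\circ,N_\nu(-1))=H^0(X,\mathcal O_X(1)).\tag3$$

*Proof.* Let $Y^\circ$ be the set of smooth points over which $\pi$ is flat. Its complement has codimension at least two, since $Y$ is normal. The fibers over $Y^\circ$ are subschemes of $\mathbb PV$ with the Hilbert polynomial of $\mathbb P^k$. They are therefore linear spaces, and $\pi$ is smooth over $Y^\circ$.

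Fix $y\in Y^\circ$. Put $L_y=\pi^{-1}(y)$, $H=\nu(y)$ and $e=\dim\ker d\nu_y$. The Hessian of $H|_X$ is a quadratic form on $T_X|_{L_y}$ with values in $\mathcal O(1)$. Its radical at $x$ is the Zariski tangent space of the singular scheme of $X\cap H$, that is, $\ker d\rho$ at $(x,H)$. So the radical is a subbundle, and it is an extension of $\ker d\nu_y\otimes\mathcal O$ by $T_{L_y}$.

On a line in $L_y$, the quotient of $T_X$ by the radical has rank $n-k-e$ and degree $r-(k+1)=m$. It carries a nondegenerate form with values in $\mathcal O(1)$, so $2m=n-k-e$. Hence $e=0$.

By biduality and continuity, $L_y$ is the annihilator of the embedded tangent space $d\nu(T_yY)$ for every $y\in Y^\circ$. This gives $F|_{Y^\circ}=N_\nu(-1)$.

By Lemma 1, $\pi^{-1}(Y\setminus Y^\circ)$ contains no divisor. Hence $F$ is reflexive and
$$H^0(Y^\circ,N_\nu(j))=H^0(Z,h+(j+1)h').$$
For $j\le-2$ this line bundle is negative on the fibers of $Z\to X$. For $j=-1$ it is the pullback of $\mathcal O_X(1)$. This proves (3). ∎

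*Proof of Theorem 1.* By (2), $H^i(Y,\mathcal O(j))=H^i(Z,jh')$. For $j\ge0$ and $i>0$ this vanishes by Kodaira's theorem. For $j<0$ and $i<\dim Y$ it vanishes by the Kawamata–Viehweg theorem, since $h'$ is nef of numerical dimension $\dim Y$. Thus $R$ is Cohen–Macaulay. By Lemma 1 the class group of $Y$ is generated by $\mathcal O_Y(1)$, so $R$ is factorial.

On $Y^\circ$ we have $c_1(F)=K_Y+(N-k)h'$, and over $Y^\circ$ we have
$$K_Z=-(k+1)h+\pi^*(K_Y+c_1(F)).$$
Comparing with (1) gives $2K_Y=-(N-k+a)h'$, that is, $K_Y=(r-N-1)h'$. So the canonical module of $R$ is $R(r-N-1)$, and $R$ is Gorenstein.

Let $H$ be a general point of a prime divisor $D\subset X^*$. Every $y\in\nu^{-1}(H)$ lies in $Y^\circ$ and satisfies $d\nu(T_yY)\supset T_HD$. Thus all the corresponding $L_y$ lie in one $\mathbb P^{k+1}$, the annihilator of the tangent space of $D$. Any two of them meet, since $k\ge1$.

But distinct points over $H$ have disjoint fibers in $X\times\{H\}$. So $\nu^{-1}(H)$ is a single point. As $\nu$ is unramified there, $X^*$ is smooth at $H$. The equivalence of the four local conditions now follows from Serre's criterion and the fact that $Y$ is Gorenstein.

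Finally, $2\dim Y>N$. So if $\nu$ is unramified, it is a closed embedding in $\mathbb PV^*$ by the theorem of Fulton and Hansen [FH]. ∎

For a complex $P$ of free modules, let $\operatorname{Sym}^2P$ be the summand of $P\otimes P$ invariant under the exchange of factors, with the usual signs. If $P$ resolves a module $M$, then $H_0(\operatorname{Sym}^2P)=\operatorname{Sym}^2M$, and the homology of $\operatorname{Sym}^2P$ does not depend on the resolution.

The description of the normal module in the next lemma is known (see [KM]). We include a short proof.

**Lemma 3.** *Let $A$ be a regular local $\mathbb C$-algebra or a positively graded polynomial ring. Let $J$ be a prime ideal, homogeneous in the graded case, such that $A/J$ is Gorenstein of codimension $c\in\{2,3\}$. Let $P$ be the minimal free resolution of $A/J$, and put $Q=\operatorname{Sym}^2P$.*

*Then $Q$ has homology only in degrees $0$ and $2$, and*
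$$H_2(Q)\cong\Lambda^2J,\qquad H_2(Q)=\operatorname{Tor}_2^A(A/J,A/J)\cong\begin{cases}A/J,&c=2,\\ \operatorname{Hom}_A(J,A/J),&c=3.\end{cases}$$
*In the graded case, if $P_c=A(-r')$, the modules in the last column are twisted by $-r'$.*

*Proof.* Since $P_0=A$, the complex $P$ is a subcomplex of $Q$, with quotient $\operatorname{Sym}^2(P_{\ge1})$. This quotient begins in degree two with $P_1\otimes P_2\to\Lambda^2P_1$, whose cokernel is $\Lambda^2J$. Hence $H_1(Q)=0$ and $H_2(Q)\cong\Lambda^2J$.

The self-duality of $P$ gives
$$\operatorname{Tor}_i^A(A/J,A/J)\cong\operatorname{Ext}_A^{c-i}(A/J,A/J).$$
For $2\le i\le c$ this module is $A/J$ or $\operatorname{Hom}_A(J,A/J)$, so it is torsion-free over $A/J$. At the generic point of $J$ the resolution is a Koszul complex, and the exchange of factors acts on $\operatorname{Tor}_i$ by $(-1)^i$. By torsion-freeness it acts in this way everywhere when $i\ge2$. The remaining assertions follow. ∎

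The next argument is related in spirit to the splitting criterion of Mohan Kumar, Peterson and Rao [MPR]. They also use second powers of a complex to remove the outer cohomology of a bundle.

*Proof of Theorem 5.* Put $c=k+1$. For (a), let $(A,\mathfrak m)$ be the localization of $S$ at the irrelevant ideal. For (b), suppose that the stated bound fails, and let $(A,\mathfrak m)$ be the local ring of $\mathbb PV^*$ at the generic point of $B$. In that case $B$ has codimension at least four in $X^*$; for $k=2$ this is because all fibers of $\pi$ have dimension at least two. In both cases $\dim A>2c$.

Let $R_A$ be the localization of $R$ in case (a), and the stalk of $\nu_*\mathcal O_Y$ in case (b). The map $A\to R_A$ is surjective on the punctured spectrum $U$. It suffices to show that it is surjective, since this proves (a) and contradicts the choice of $B$ in (b).

By Theorem 1, the minimal free resolution $P$ of $R_A$ has length $c$ and is self-dual. Put $Q=\operatorname{Sym}^2P$. By Lemma 3, the complex $Q|_U$ has two homology sheaves: $\widetilde{R_A}|_U$ in degree zero, and $\widetilde M|_U$ in degree two. Here:

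- if $k=1$, then $M=R_A$;
- if $k=2$, then $M$ is the localization of $\bigoplus_jH^0(Y,F(j))$ in case (a), and the stalk of $\nu_*F$ in case (b).

For $k=2$ we have used that, wherever $\nu$ is an isomorphism, the normal sheaf of $X^*$ equals $F(1)$. Both are reflexive, and they agree on $Y^\circ$.

The complex $Q$ consists of free modules in degrees $0,\dots,2c$, and $\dim A>2c$. So the local hypercohomology $\mathbb H^0_{\mathfrak m}(Q)$ vanishes, and $H_0(Q)=\operatorname{Sym}^2_AR_A$ injects into $\mathbb H^0(U,Q)$. There is also an exact sequence
$$H^3_{\mathfrak m}(M)=H^2(U,\widetilde M)\longrightarrow\mathbb H^0(U,Q)\longrightarrow H^0(U,\widetilde{R_A}).$$
Suppose that $H^3_{\mathfrak m}(M)=0$. Then multiplication $\operatorname{Sym}^2_AR_A\to R_A$ is injective, hence bijective. Reducing modulo $\mathfrak m$, the nonzero vector space $R_A/\mathfrak mR_A$ has the same dimension as its symmetric square. It is therefore one-dimensional, and $A\to R_A$ is surjective.

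It remains to prove that $H^3_{\mathfrak m}(M)=0$.

*Case $k=1$.* The module $M$ is Cohen–Macaulay of dimension at least four.

*Case $k=2$, part* (b). By (2), $H^3_{\mathfrak m}(M)$ is the third local cohomology of $\mathcal O(h)$ on the regular scheme $Z\times_{\mathbb PV^*}\operatorname{Spec}A$, with support in the closed fiber. This support has codimension at least four, so the group vanishes.

*Case $k=2$, part* (a). By (2),
$$H^3_{\mathfrak m}(M)=\bigoplus_jH^2(Z,h+jh').$$
For $j>-a$ the summand vanishes by (1) and Kodaira's theorem. For $j\le-a$, the only nonzero direct image under $Z\to X$ is in degree $a-1$, so the summand vanishes if $a\ge4$. If $a=3$, it equals
$$H^0\bigl(X,\operatorname{Sym}^{-j-3}\mathcal N^*\otimes\mathcal O_X(1-m)\bigr).$$
This vanishes because $\mathcal N^*$ is a subbundle of a trivial bundle and $m\ge2$. ∎

We now use the structure theorem of Buchsbaum and Eisenbud [BE, Theorem 2.1], in its local and graded forms. It says that a Gorenstein ideal of codimension three in a regular ring has an odd number $q$ of minimal generators $g_1,\dots,g_q$. These can be chosen so that the middle map of the minimal resolution is a skew matrix $\varphi$. Then $g_i$ is, up to sign, the Pfaffian of $\varphi$ with its $i$-th row and column deleted.

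*Proof of Theorems 2 and 3.* The bounds on the non-normal locus are Theorem 5(b).

Suppose that $k=1$ and $X^*$ is normal. By Theorems 1 and 5(a), $R$ is a Gorenstein quotient of $S$ of codimension two. It is therefore a complete intersection, with normal sheaf $\mathcal O(d_1)\oplus\mathcal O(d_2)$. By (3) we get $d_1=d_2=1$, which is impossible since $X^*$ is nondegenerate.

It remains to identify $X$ in two situations:

- $k=2$ and $X^*$ is normal. Put $S'=S$ and $r'=r$.
- $k=1$ and $R$ is generated over $S$ by one element of degree $w\ge1$. Put $S'=S[t]$ with $\deg t=w$, and $r'=r+w$.

In both situations $R=S'/J$, where $J$ is a Gorenstein prime ideal of codimension three; in the first this uses Theorem 5(a). By Theorem 1, the resolution of $R$ ends with $S'(-r')$.

Take $g_1,\dots,g_q$ and $\varphi$ as above, with degrees $e_1\le\dots\le e_q$. The entry $\varphi_{ij}$ has degree
$$d_{ij}=r'-e_i-e_j,$$
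and by minimality it is zero if $d_{ij}\le0$. By Lemma 3, the normal module $N'=\operatorname{Hom}_{S'}(J,R)$ is isomorphic to $(\Lambda^2J)(r')$. It is therefore minimally generated by the elements $g_i\wedge g_j$, $i<j$, which have degrees $-d_{ij}$.

Restricting to the cone over $Y^\circ$, where the map to $V^*$ is unramified, gives a graded map
$$\sigma:N'\longrightarrow\bigoplus_jH^0(Y^\circ,N_\nu(j)).\tag4$$
If $k=2$, it is injective. If $k=1$, its kernel is the free module $R\,\partial_t$, whose generator has degree $-w$.

*Step 1: $d_{ij}\le1$ for all $i\ne j$.* By (3), a generator with $d_{ij}\ge2$ lies in $\ker\sigma$. This settles the case $k=2$.

If $k=1$, then $\ker\sigma$ is cyclic, so there is at most one such pair. Suppose there is one. It must be $\{1,2\}$, and $w\ge2$. For $3\le i<j$ we then have
$$d_{ij}=d_{1i}+d_{2j}-d_{12}\le0,$$
so $\varphi_{ij}=0$. If $q\ge5$, this forces $g_1=0$. If $q=3$, then $g_1=\pm\varphi_{23}$ is a linear form in $S$ vanishing on $X^*$. Both are impossible.

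*Step 2: $\varphi$ is a matrix of linear forms.* Since $g_1\neq0$, some entry $\varphi_{jq}$ with $2\le j<q$ is nonzero. Thus
$$1\le d_{jq}\le d_{2q}\le d_{12}\le1.$$
It follows that $e_1=e_q$, and that $d_{ij}=1$ for all $i\neq j$.

The common degree of the $g_i$ is then both $(r'-1)/2$ and $(q-1)/2$, so $q=r'$. If $k=1$, the variable $t$ must occur in $\varphi$, because $R$ is finite over $S$. Hence $w=1$. In both cases
$$q=r+2-k.\tag5$$

*Step 3: $X$ embeds in $G(2,q)$.* The elements $g_i\wedge g_j$ form a basis of $N'_{-1}$. By (3), their images $s_{ij}$ under $\sigma$ are sections of $\mathcal O_X(1)$.

Each $u\in V^*$ defines a constant vector field on $V^*$, hence an element of $N'_{-1}$. Its image under $\sigma$ is the linear form $u|_X$. So the span of the $s_{ij}$ contains all linear forms, and the $s_{ij}$ define a closed embedding
$$X\hookrightarrow\mathbb P(\Lambda^2\mathbb C^q).$$

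Take $y\in Y^\circ$ and $x\in L_y$, and let $\hat y$ be a nonzero point of the cone over $y$. The cone is smooth at $\hat y$, so $J\otimes\mathbb C(\hat y)$ is three-dimensional. The numbers $s_{ij}(x)$ are the values on the $g_i\wedge g_j$ of a linear functional on $\Lambda^2(J\otimes\mathbb C(\hat y))$. Every such functional is decomposable. Thus $(s_{ij}(x))$ satisfies the Plücker relations. These points $x$ are dense in $X$, so $X\subset G(2,q)$.

If $k=2$, then (5) gives $n=2r-4=2q-4=\dim G(2,q)$, so $X=G(2,q)$.

If $k=1$, the nonzero element $\partial_t\in N'_{-1}$ gives a linear relation among the $s_{ij}$, and (5) gives $n=2r-3=2q-5$. Hyperplane sections of a Grassmannian are reduced and irreducible, so $X$ is one of them. ∎

*Proof of Theorem 4.* Work over a small neighborhood $W$ of $H$ in $\mathbb PV^*$, where $X^*=Y$. Let $I$ be the ideal sheaf of $X^*$. The normal sheaf of $X^*$ is $F(1)$, and $\mathcal O(h)$ is relatively very ample. So $Z$ is a closed subvariety of $\operatorname{Proj}\operatorname{Sym}F$.

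If $k=1$, then $Y$ is Gorenstein of codimension two, hence a local complete intersection. So $F$ is locally free of rank two, and $Z$ is the associated $\mathbb P^1$-bundle. Since $Z$ is smooth, so is $Y$.

Let $k=2$. Write $I$ as the Pfaffian ideal of a skew $q\times q$ matrix $\varphi$ with $q$ odd and $\varphi(H)=0$. By Lemma 3, $F\cong\Lambda^2I$ over $W$. As in Step 3, this identifies $Z$ with a closed subvariety of
$$Z'=\{(y,\Lambda)\in W\times G(2,q):\ \varphi(y)\Lambda=0\}.$$
Over the smooth points of $Y$, both $Z$ and $Z'$ are the $\mathbb P^2$-bundle of $2$-planes in the three-dimensional kernel of $\varphi$. So $Z$ is a component of $Z'$, the scheme $Z'$ is generically reduced along it, and all other components lie over $\operatorname{Sing}Y$.

The scheme $Z'$ is locally defined by $2q-3$ equations in a smooth variety of dimension $N+2q-4$. By Grothendieck's connectedness theorem [G, XIII.2.1], if other components met $Z$, they would meet it in dimension at least $N-2$. This would give a divisor of $Z$ lying over $\operatorname{Sing}Y$, contrary to Lemma 1.

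Thus $Z$ is open and closed in $Z'$. Along $Z$, the scheme $Z'$ is a generically reduced local complete intersection, hence reduced. The fiber of $Z'$ over $H$ is $G(2,q)$, which is connected and meets $Z$. It is therefore the fiber of $Z$ over $H$, that is, the singular scheme of $X\cap H$. ∎

## References

[BE] D. Buchsbaum and D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[BFS] M. Beltrametti, M. L. Fania and A. Sommese, *On the discriminant variety of a projective manifold*, Forum Math. 4 (1992).

[E] L. Ein, *Varieties with small dual varieties, I*, Invent. Math. 86 (1986).

[F] T. Fedorov, *On smooth projective varieties with positive duality defect*, arXiv:2611.34498.

[FH] W. Fulton and J. Hansen, *A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings*, Ann. of Math. 110 (1979).

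[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[IL] B. Ilic and J. M. Landsberg, *On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties*, Math. Ann. 314 (1999).

[IR] P. Ionescu and F. Russo, *On dual defective manifolds*, Math. Res. Lett. 21 (2014).

[KM] J. O. Kleppe and R. M. Miró-Roig, *The dimension of the Hilbert scheme of Gorenstein codimension 3 subschemes*, J. Pure Appl. Algebra 127 (1998).

[L] J. M. Landsberg, *Is a linear space contained in a variety? On the number of derivatives needed to tell*, arXiv preprint, December 1996.

[MPR] N. Mohan Kumar, C. Peterson and A. P. Rao, *Monads on projective spaces*, Manuscripta Math. 112 (2003).

[S] D. Snow, *The nef value and defect of homogeneous line bundles*, Trans. Amer. Math. Soc. 340 (1993).

[Z] F. L. Zak, *Tangents and secants of algebraic varieties*, Amer. Math. Soc., 1993.
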